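\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{On the minimum number of distinct entries of MDS matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Junod and Vaudenay asked how few distinct entries, and how many entries equal to $1$, a maximum distance separable (MDS) matrix can have. We prove that the minimum number of distinct entries of an $n\times n$ MDS matrix is $\lfloor n/2\rfloor+1$, for every $n$ and in every characteristic. For $m\times n$ matrices with $2\le m\le n$, the minimum over all finite fields is $(1+o(1))\max\{\sqrt n,\,m-m^2/(2n)\}$. The maximum number of ones is the Zarankiewicz number, and for order $q^2+q+1$ it is attained over $\Ff_{q^6}$. The proofs use circulant matrices fixed by the multiplier $-1$, Cauchy matrices attached to subfields, and matchings in a sparse random hypergraph.
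\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Ff_q$ be the finite field with $q$ elements. An $m\times n$ matrix $A$ over $\Ff_q$ is an \emph{MDS matrix} if all its square submatrices are nonsingular. Equivalently, $(I_m\mid A)$ generates an $[m+n,m]_q$ maximum distance separable code \cite[Chapter~11]{MS}. Following a proposal of Vaudenay \cite{Vaudenay}, such matrices are used as diffusion layers in block ciphers and hash functions.

In a table-based implementation, each distinct entry of $A$ other than $1$ needs its own multiplication table, while an entry equal to $1$ needs no multiplication. This led Junod and Vaudenay \cite{JV} in 2004 to two extremal problems: minimize the number of distinct entries of an MDS matrix, and maximize the number of ones. For a prime $p$, let $c_p(m,n)$ be the minimum number of distinct entries of an $m\times n$ MDS matrix over a finite field of characteristic $p$, and let $v_p(m,n)$ be the maximum number of ones. Put $c(m,n)=\min_p c_p(m,n)$. These quantities are symmetric in $m$ and $n$.

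Junod and Vaudenay studied the problems for \emph{bi-regular} arrays, where only the minors of order at most two are required to be nonzero. They computed the optimal values for small sizes and constructed $4\times4$ and $8\times8$ MDS matrices. Gupta, Pandey, and Ray \cite{GPR} related bi-regular matrices with many ones to block designs, and obtained MDS matrices of order up to $8$ in this way. Afifurrahman \cite{Afif} studied the number of distinct entries of involutory MDS matrices of order at most $4$. Bi-regularity is only a necessary condition, so it gives lower bounds for $c_p$ and upper bounds for $v_p$. In the other direction, Cauchy matrices \cite{RS} built from two cosets of a group of order $n$ give $n\times n$ MDS matrices with $n$ distinct entries. We are not aware of an earlier determination of $c(n,n)$ for general $n$, even asymptotically. The difficulty is to repeat entries as often as the $2\times2$ minors allow while keeping all larger minors nonzero.

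We solve the first problem exactly for square matrices and asymptotically for all shapes.

\begin{thm}\label{thm:square}
For every prime $p$ and every $n\ge1$, we have
\[
c_p(n,n)=\floor{n/2}+1.
\]
If $n$ is odd, the minimum is attained by a symmetric circulant matrix. In that case it is attained over $\Ff_q$ for every odd prime power $q\equiv\pm1\pmod n$.
\end{thm}

\begin{thm}\label{thm:strip}
Let $q$ be a power of the prime $p$. There is a $q\times(q^2-q+1)$ MDS matrix over $\Ff_{q^2}$ with exactly $q$ distinct entries. Moreover, $c_p(m,n)=c(m,n)=q$ whenever $2\le m\le q$ and $q^2-3q+3<n\le q^2-q+1$.
\end{thm}

\begin{thm}\label{thm:asym}
As $n\to\infty$, uniformly for $2\le m\le n$, we have
\[
c(m,n)=(1+o(1))\max\left\{\sqrt n,\ m-\frac{m^2}{2n}\right\}.
\]
If $n/m$ stays bounded, the same formula holds for $c_p(m,n)$ for every prime $p$.
\end{thm}

For the second problem, let $z(m,n)$ be the \emph{Zarankiewicz number}, that is, the largest size of a set of cells of an $m\times n$ grid that contains no $2\times2$ subgrid.

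\begin{thm}\label{thm:ones}
For every prime $p$ and all $m,n\ge1$, we have $v_p(m,n)=z(m,n)$. If $q$ is a prime power and $n=q^2+q+1$, then the maximum $z(n,n)=(q+1)n$ is attained by
\begin{enumerate}
\item an MDS matrix over $\Ff_{q^6}$;
\item a circulant MDS matrix over $\Ff_{q^3}$, if $q$ is odd.
\end{enumerate}
\end{thm}

Section~\ref{sec:prelim} contains the tools and the lower bounds. Theorems~\ref{thm:square} and~\ref{thm:strip} are proved in Section~\ref{sec:exact}, Theorem~\ref{thm:asym} in Section~\ref{sec:asym}, and Theorem~\ref{thm:ones} in Section~\ref{sec:ones}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is a prime and $\overline{\Ff}_p$ is an algebraic closure of $\Ff_p$. Every matrix over $\overline{\Ff}_p$ is defined over a finite field. Submatrices of MDS matrices are MDS, so $c_p(m,n)$ is nondecreasing in $m$ and in $n$. Multiplying rows and columns by nonzero scalars also preserves the MDS property.

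\subsection{Cauchy matrices and lower bounds}

We use Cauchy matrices in homogeneous form; see \cite{RS} and \cite[Chapter~11]{MS}.

\begin{lem}\label{lem:cauchy}
Let $K$ be a field. Let $u_1,\ldots,u_m\in K^2$ be pairwise linearly independent, and let $w_1,\ldots,w_n\in K^2$ be pairwise linearly independent. If $u_i\cdot w_j\ne0$ for all $i,j$, then the matrix $\bigl(1/(u_i\cdot w_j)\bigr)$ is MDS.
\end{lem}
\begin{proof}
By Cauchy's determinant formula, the minor with row set $I$ and column set $J$ is
\[
\pm\frac{\prod_{i<i'}\det(u_i,u_{i'})\prod_{j<j'}\det(w_j,w_{j'})}{\prod_{i,j}u_i\cdot w_j},
\]
where $i,i'\in I$ and $j,j'\in J$. All factors are nonzero.
\end{proof}

The lower bounds use only bi-regularity and are counting arguments of the kind used in \cite{JV}.

\begin{lem}\label{lem:lower}
Let $m\ge2$, and let $A$ be an $m\times n$ MDS matrix with $c$ distinct entries. Then
\[
n\le c^2-c+1\qquad\text{and}\qquad c\ge m-\floor{\frac{m(m-1)}{2n}}.
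\]
\end{lem}
\begin{proof}
The $n$ ratios $A_{1j}/A_{2j}$ are distinct. A set of $c$ nonzero elements has at most $c(c-1)+1$ ratios, which gives the first bound.

Each column has $m$ entries and at most $c$ values, so at least $m-c$ pairs of rows agree in that column. Two rows agree in at most one column, since otherwise a $2\times2$ minor vanishes. Hence $n(m-c)\le\binom m2$.
\end{proof}

\subsection{Arrays}

An \emph{array} is a grid with a symbol in each cell. Replace each symbol $s$ by an indeterminate $X_s$. The \emph{determinant} of a square subarray is then a polynomial over $\Ff_p$, and the subarray is \emph{singular} if this polynomial is zero.

\begin{defn}
An array is \emph{MDS in characteristic $p$} if it has no singular square subarray. A symbol is \emph{scattered} in a subarray if it occurs there and no two of its occurrences there share a row or a column.
\end{defn}

\begin{lem}\label{lem:special}
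Suppose that an array is MDS in characteristic $p$. Then its symbols can be replaced by elements of $\overline{\Ff}_p$ so that the result is an MDS matrix.
\end{lem}
\begin{proof}
The product of the determinants of all square subarrays is a nonzero polynomial. It does not vanish identically on the infinite field $\overline{\Ff}_p$.
\end{proof}

The next lemma is the leading-coefficient argument that Arsovski \cite{Arsovski} applied to Cayley tables, in which every symbol is scattered.

\begin{lem}\label{lem:scatter}
Let $B$ be a singular square subarray of minimum order in an array. Then no symbol is scattered in $B$. In particular, every symbol of $B$ occurs at least twice in $B$.
\end{lem}
\begin{proof}
Suppose that $s$ is scattered in $B$ and occurs $t$ times. Let $B'$ be obtained by deleting the $t$ rows and $t$ columns that contain $s$. The coefficient of $X_s^t$ in $\det B$ is $\pm\det B'$, where the empty determinant is $1$. It is nonzero by minimality, a contradiction.
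\end{proof}

\begin{lem}\label{lem:three}
Let $B$ be a square array of order at most three. Suppose that any two rows agree in at most one column and any two columns agree in at most one row. Then $B$ is nonsingular in every characteristic.
\end{lem}
\begin{proof}
Order one is clear. For order two, the equality $X_aX_d=X_bX_c$ forces either $a=b$ and $c=d$, or $a=c$ and $b=d$. Both are excluded.

For order three, write $\det B=(E_1+E_2+E_3)-(O_1+O_2+O_3)$, where the monomials $E_i$ and $O_j$ come from the even and odd permutations. An even and an odd permutation of three letters differ by a transposition. Thus $E_i\ne O_j$ for all $i,j$, by the case of order two. If $\det B=0$, both sums must therefore vanish. A sum of three monomials can vanish only if they are all equal. Since $E_1E_2E_3=O_1O_2O_3$, we get $E_1^3=O_1^3$. Hence $E_1=O_1$, a contradiction.
\end{proof}

\subsection{Matchings in hypergraphs}

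The \emph{degree} of a vertex of a hypergraph is the number of edges containing it. The \emph{codegree} of two distinct vertices is the number of edges containing both. A \emph{matching} is a set of pairwise disjoint edges. We need the theorem of Pippenger and Spencer \cite{PS} in the form proved by Kahn, which has no regularity assumption.

\begin{lem}{\rm\cite{Kahn}}\label{lem:kahn}
For every integer $r\ge2$ and every $\varepsilon>0$, there is a $\delta>0$ with the following property. If an $r$-uniform hypergraph has all degrees at most $D$ and all codegrees at most $\delta D$, then its edges can be partitioned into at most $(1+\varepsilon)D$ matchings.
\end{lem}

\section{Proof of Theorems~\ref{thm:square} and~\ref{thm:strip}}\label{sec:exact}

Let $n\ge3$ be odd. A circulant matrix $(a_{i-j})_{i,j\in\Zz_n}$ is symmetric when it is fixed by the multiplier $-1$, that is, when $a_{-d}=a_d$ for all $d$. It then has at most $(n+1)/2$ distinct entries. We show that such a matrix can be MDS in every characteristic.

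\subsection{Auxiliary lemmas}

\begin{lem}\label{lem:cosine}
Let $n\ge3$ be odd and let $p\nmid n$. There is a symmetric circulant MDS matrix of order $n$ over $\overline{\Ff}_p$. If $q$ is an odd prime power with $q\equiv\pm1\pmod n$, there is one over $\Ff_q$.
\end{lem}
\begin{proof}
Let $\zeta\in\overline{\Ff}_p$ be a primitive $n$th root of unity. For $i,j\in\Zz_n$, put $u_i=(\zeta^i,\zeta^{-i})$ and $w_j=(\zeta^{-j},\zeta^j)$. Since $n$ is odd, the elements $\zeta^{2i}$ are distinct. Hence the $u_i$ are pairwise linearly independent, and so are the $w_j$. Moreover,
\[
u_i\cdot w_j=\zeta^{i-j}+\zeta^{j-i}
\]
vanishes if and only if $\zeta^{2(i-j)}=-1$.

If $p$ is odd, this never happens. By Lemma~\ref{lem:cauchy}, the choice
\begin{equation}\label{eq:cosine}
a_d=\frac1{\zeta^d+\zeta^{-d}}
\end{equation}
gives an MDS matrix. If $q\equiv\pm1\pmod n$ is a power of $p$, then $\zeta^q=\zeta^{\pm1}$, so every $a_d$ lies in $\Ff_q$.

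Now let $p=2$. Then $u_i\cdot w_j=0$ only for $i=j$. Consider the array whose symbol in the cell $(i,j)$ is $\{i-j,j-i\}$. Suppose that it has a singular square subarray, and let $B$ be one of minimum order. The symbol $\{0\}$ occurs only on the diagonal. By Lemma~\ref{lem:scatter}, the subarray $B$ contains no diagonal cell. The substitution \eqref{eq:cosine} for $d\ne0$ then turns $B$ into a nonsingular matrix by Lemma~\ref{lem:cauchy}, a contradiction. Lemma~\ref{lem:special} completes the proof.
\end{proof}

When $p\mid n$, we replace the roots of unity by torsion points of an elliptic curve. The matrix below is a case of the elliptic Cauchy matrix of Frobenius \cite{Frobenius}. We give a direct proof that is valid in odd characteristic, using standard facts from \cite[Chapters~III and~V]{Silverman}.

\begin{lem}\label{lem:elliptic}
Let $n\ge3$ and $p$ be odd. There is a symmetric circulant MDS matrix of order $n$ over $\overline{\Ff}_p$.
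\end{lem}
\begin{proof}
Let $E$ be an ordinary elliptic curve over $\overline{\Ff}_p$. It has a point $T$ of order $n$ and a point $W$ of order $4$. Put $S=2W$. Let $\tau$ be translation by $S$, and let $\pi:E\to E/\langle S\rangle$ be the quotient map.

The Riemann--Roch space of the divisor $(W)+(-W)$ has basis $1$ and $1/(x-x(W))$, where $x$ is a Weierstrass coordinate. All its elements are even functions. Since $W+S=-W$, the involution $\tau$ acts on this space. The action is nontrivial, because $E/\langle S\rangle$ has no function with a single simple pole. As $p$ is odd, the space contains a function $f\ne0$ with $f\circ\tau=-f$. This function is nonconstant, so it has simple poles at $W$ and $-W$. Put $a_d=f(dT)$. Then $a_{-d}=a_d$.

Suppose that the submatrix of $(a_{i-j})$ with row set $I$ and column set $J$ is singular, where $|I|=|J|=k\ge1$. There are scalars $\lambda_j$, not all zero, such that
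\[
g(P)=\sum_{j\in J}\lambda_jf(P-jT)
\]
vanishes at $iT$ for all $i\in I$. The $2k$ points $jT\pm W$ with $j\in J$ are distinct. Thus $g\ne0$, and its poles are simple and lie among these points. Since $g\circ\tau=-g$, the function $g$ vanishes at the $2k$ distinct points $iT$ and $iT+S$ with $i\in I$. Comparing degrees gives
\[
\divi g=\pi^*G,\qquad G=\sum_{i\in I}\bigl(\pi(iT)\bigr)-\sum_{j\in J}\bigl(\pi(jT+W)\bigr).
\]

A divisor of degree zero on an elliptic curve is principal if and only if its points sum to zero. Put $U=\sum_{i\in I}iT-\sum_{j\in J}jT$. Applying this criterion to $\divi g$, we obtain $2U=kS$. Since $U$ has odd order, it follows that $U=0$ and that $k$ is even. The points of $G$ therefore sum to $\pi(-kW)=0$, so $G$ is principal. Hence $g$ is the pullback of a function on $E/\langle S\rangle$, and $g\circ\tau=g$. This contradicts $g\circ\tau=-g\ne0$.
\end{proof}

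\subsection{Proof of Theorem~\ref{thm:square}}

The case $n=1$ is trivial. For $n\ge2$, Lemma~\ref{lem:lower} gives
\[
c_p(n,n)\ge n-\floor{(n-1)/2}=\floor{n/2}+1.
\]
If $n$ is odd, Lemmas~\ref{lem:cosine} and~\ref{lem:elliptic} show that this bound is attained in every characteristic, and over the stated fields. If $n$ is even, then $c_p(n,n)\le c_p(n+1,n+1)=n/2+1$. This completes the proof.

\subsection{Proof of Theorem~\ref{thm:strip}}

Choose $\xi\in\Ff_{q^2}\setminus\Ff_q$. Index the rows by $t\in\Ff_q$. Index the columns by the pairs $(x,y)\in\Ff_q\times\Ff_q^*$ and the additional pair $(0,0)$. Define
\[
A_{t,(x,y)}=\frac1{\xi+x+ty}.
\]
The entries are the $q$ elements $1/(\xi+s)$ with $s\in\Ff_q$.

We apply Lemma~\ref{lem:cauchy} with $u_t=(1,t)$ and $w_{(x,y)}=(\xi+x,y)$. The $u_t$ are pairwise linearly independent. If $w_{(x,y)}$ and $w_{(x',y')}$ are proportional, then $(\xi+x)y'=(\xi+x')y$. This gives $y=y'$ and $xy=x'y$. Only one column has $y=0$, so $(x,y)=(x',y')$. Hence $A$ is MDS.

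By Lemma~\ref{lem:lower}, an MDS matrix with at least two rows and at most $q-1$ distinct entries has at most $(q-1)(q-2)+1=q^2-3q+3$ columns. The second assertion follows.

\section{Proof of Theorem~\ref{thm:asym}}\label{sec:asym}

Theorem~\ref{thm:strip} will settle the case $n/m\to\infty$. When $n/m$ is bounded, almost every pair of rows has to agree in some column. We build such an array from copies of a fixed forest. A few additional scattered symbols then take care of the large minors.

In the lemmas below, $\alpha>1$ is a fixed rational number and
\[
\gamma=1-\frac1{2\alpha}.
\]
The integer $M$ tends to infinity through values for which $\alpha M$ and $\gamma M$ are integers. Implied constants depend only on $\alpha$.

\subsection{Auxiliary lemmas}

\begin{lem}\label{lem:forest}
There is a bipartite forest $\Lambda$ with $a$ row vertices, $b$ column vertices, $e$ edges and no isolated vertex, such that
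\begin{equation}\label{eq:loads}
b=\alpha a=\gamma e,\qquad 2\alpha g=e,\qquad 2h\le\alpha e.
\end{equation}
Here $g$ is the number of pairs of row vertices with a common neighbour, and $h$ is the number of pairs of column vertices with a common neighbour.
\end{lem}
\begin{proof}
Choose a positive integer $a$ such that $b=\alpha a$ and $g=b/(2\alpha-1)$ are integers, and put $e=b+g$. The equalities in \eqref{eq:loads} hold. Since $\alpha>1$, we have $g<a<b$. The average row degree must be
\[
\mu=\frac ea=\frac{2\alpha^2}{2\alpha-1}=2+\frac{2(\alpha-1)^2}{2\alpha-1}>2.
\]
Take a path that alternates between $g+1$ row vertices and $g$ column vertices, and add $a-g-1$ further row vertices. All row degrees are now at most two. Attach the remaining $b-g$ column vertices as leaves, so that every row vertex has degree $\floor\mu$ or $\ceil\mu$. This is a forest with $e$ edges, and exactly $g$ pairs of row vertices have a common neighbour.

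Let $\theta=\mu-\floor\mu$. Summing $d(d-1)$ over the row degrees $d$ gives
\[
\frac{2h}e=\mu-1+\frac{\theta(1-\theta)}\mu .
\]
Since $\alpha-\mu+1=(\alpha-1)/(2\alpha-1)$, it remains to check that
\[
\frac{\theta(1-\theta)}\mu\le\frac{\alpha-1}{2\alpha-1}.
\]
If $\alpha\le2$, the left side is at most $(\mu-2)/2=(\alpha-1)^2/(2\alpha-1)$, which suffices. If $\alpha\ge2$, the left side is at most $1/8$ and the right side is at least $1/3$.
\end{proof}

Fix such a forest $\Lambda$. Let $R$, $J$ and $Z$ be disjoint sets of $M$ rows, $\alpha M$ columns and $\gamma M$ symbols. We identify the cells with the edges of the complete bipartite graph between $R$ and $J$. A \emph{tile} is a pair $(s,\Lambda')$, where $s\in Z$ and $\Lambda'$ is a copy of $\Lambda$ with its row vertices in $R$ and its column vertices in $J$. The tile \emph{uses} the following two-element subsets of $R\cup J\cup Z$:
\begin{enumerate}
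\item the $e$ cells of $\Lambda'$;
\item the $a$ pairs formed by $s$ and a row of $\Lambda'$;
\item the $b$ pairs formed by $s$ and a column of $\Lambda'$;
\item the $g$ pairs of rows with a common neighbour in $\Lambda'$;
\item the $h$ pairs of columns with a common neighbour in $\Lambda'$.
\end{enumerate}
A tile is determined by the pairs it uses. Thus the tiles are the edges of a uniform hypergraph whose vertices are the pairs of these five types. A matching of tiles defines a partial array: each tile $(s,\Lambda')$ writes $s$ in the cells of $\Lambda'$.

\begin{lem}\label{lem:biregular}
In the partial array defined by a matching of tiles, any two rows agree in at most one column, and any two columns agree in at most one row. Here only filled cells are compared.
\end{lem}
\begin{proof}
Suppose that the rows $i$ and $i'$ both have the symbol $s$ in the column $j$. Only one tile of the matching uses $\{s,j\}$, so both cells belong to this tile. It uses $\{i,i'\}$, and it is the only tile of the matching that does so. In a forest, $i$ and $i'$ have at most one common neighbour. Hence $j$ is determined by $i$ and $i'$. The proof for columns is the same.
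\end{proof}

Put $K=\floor{(\log M)^2}$. A $k\times k$ subgrid is \emph{crowded} in a partial array if $4\le k\le K$, all its cells are filled, and it contains at most $k^2/2$ distinct symbols. To avoid crowded subgrids, we use the standard device of passing to a sparse random subhypergraph before choosing the matching.

\begin{lem}\label{lem:matching}
For all large $M$, there is a matching of tiles whose partial array has $o(M^2)$ empty cells and at most $\sqrt M$ crowded subgrids.
\end{lem}
\begin{proof}
Let $N=\Theta(M^{a+b+1})$ be the number of tiles. By symmetry, pairs of the same type have the same degree. The five degrees are
\[
\Delta=\frac{Ne}{\alpha M^2},\qquad
\frac{Na}{\gamma M^2},\qquad
\frac{Nb}{\alpha\gamma M^2},\qquad
\frac{Ng}{\binom M2},\qquad
\frac{Nh}{\binom{\alpha M}2}.
\]
By \eqref{eq:loads}, each is at most $(1+o(1))\Delta$. Two distinct pairs involve at least three elements of $R\cup J\cup Z$, so all codegrees are $O(N/M^3)=O(\Delta/M)$.

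Put $D=(\log M)^3$, and retain each tile independently with probability $D/\Delta$. By Chernoff's inequality and a union bound, with probability $1-o(1)$ all degrees become at most $(1+o(1))D$ and the number of retained tiles is $(1+o(1))D\alpha M^2/e$. The probability that some codegree is at least six is $O(M^4(D/M)^6)=o(1)$. When these bounds hold, Lemma~\ref{lem:kahn} gives a matching of at least $(1-o(1))\alpha M^2/e$ retained tiles. It leaves $o(M^2)$ cells empty.

Let $Y_k$ be the number of $k\times k$ subgrids that are crowded for at least one matching of retained tiles. It suffices to show that $\sum_{k=4}^KY_k\le\sqrt M$ with probability $1-o(1)$.

Fix a symbol $s$ and a nonempty set $F$ of cells. If $F$ lies in a copy of $\Lambda$, then $F$ is a forest and meets at least $|F|+1$ rows and columns in total. Hence $O(M^{a+b-|F|-1})$ tiles with symbol $s$ contain $F$. Since $\Delta=\Theta(M^{a+b-1})$, the expected number of these tiles that are retained is at most
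\begin{equation}\label{eq:part}
CDM^{-|F|},
\end{equation}
for a constant $C\ge1$.

There are at most $(\alpha M)^{2k}$ subgrids of order $k$. Each can be filled with at most $k^2/2$ distinct symbols in at most $M^{k^2/2}(k^2)^{k^2}$ ways. Its cells can be partitioned in at most $(k^2)^{k^2}$ ways. If the subgrid is crowded, then for some filling and some partition the parts lie in distinct retained tiles with the prescribed symbols. Distinct tiles are retained independently. By \eqref{eq:part}, for a given filling and partition this event has probability at most $(CD)^{k^2}M^{-k^2}$. For $4\le k\le K$ and large $M$, we obtain
\[
\mathbb E\,Y_k\le(\alpha M)^{2k}\,k^{4k^2}(CD)^{k^2}M^{-k^2/2}
\le M^{2k-k^2/2}(\log M)^{12k^2}.
\]
The exponent $2k-k^2/2$ is zero for $k=4$ and at most $-k^2/10$ for $k\ge5$. Therefore
\[
\sum_{k=4}^K\mathbb E\,Y_k\le(\log M)^{192}+o(1).
\]
Markov's inequality completes the proof.
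\end{proof}

\begin{lem}\label{lem:array}
There is an array with $(1-o(1))M$ rows, $(\alpha-o(1))M$ columns and at most $(\gamma+o(1))M$ symbols that is MDS in every characteristic.
\end{lem}
\begin{proof}
Start with the partial array of Lemma~\ref{lem:matching}, and erase one cell from each crowded subgrid. Then erase each cell independently with probability $\eta=(\log M)^{-1/2}$. The expected number of completely filled $K\times K$ subgrids that remain is at most
\[
(\alpha M)^{2K}\exp(-\eta K^2)=o(1).
\]
We can therefore choose the erasures so that no such subgrid remains and at most $\delta^2M^2$ cells are empty, where $0<\delta=o(1)$.

Delete the rows and columns with more than $\delta M$ empty cells. This removes at most $\delta M$ rows and at most $\delta M$ columns. The remaining empty cells form a bipartite graph of maximum degree at most $\delta M$. By K\H{o}nig's edge-colouring theorem, we can fill them with at most $\delta M$ new symbols so that no new symbol occurs twice in a row or in a column.

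Fix a characteristic. Suppose that the resulting array has a singular square subarray, and let $B$ be one of minimum order $k$. A new symbol occurring in $B$ would be scattered there. By Lemma~\ref{lem:scatter}, every cell of $B$ was therefore filled by a tile and never erased. In particular, $k<K$ and $B$ was not crowded. The same lemma shows that $B$ has at most $k^2/2$ distinct symbols. Hence $k\le3$. Lemmas~\ref{lem:biregular} and~\ref{lem:three} now show that $B$ is nonsingular, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asym}}

Put $\Phi(m,n)=\max\{\sqrt n,\,m-m^2/(2n)\}$. Lemma~\ref{lem:lower} gives $c_p(m,n)\ge\Phi(m,n)$ for every $p$. For the upper bound, consider any sequence of pairs $(m,n)$ with $2\le m\le n$ and $n\to\infty$. After passing to a subsequence, we may assume that $n/m$ has a limit in $[1,\infty]$.

\medskip\noindent\textit{Case (1): $n/m\to\infty$.}
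Here $\Phi(m,n)=(1+o(1))\max\{\sqrt n,m\}$. Let $q$ be the least prime with $q\ge\max\{\sqrt n+1,m\}$. By the prime number theorem, $q=(1+o(1))\Phi(m,n)$. Since $m\le q$ and $n\le q^2-q+1$, Theorem~\ref{thm:strip} gives $c(m,n)\le q$.

\medskip\noindent\textit{Case (2): $n/m\to\alpha_0<\infty$.}
Here $\Phi(m,n)=(1-1/(2\alpha_0)+o(1))m$. Fix $\varepsilon>0$ and a rational number $\alpha>\alpha_0$. Let $M\ge(1+\varepsilon)m$ be the least integer for which $\alpha M$ and $\gamma M$ are integers. For large $n$, the array of Lemma~\ref{lem:array} has at least $m$ rows and at least $n$ columns. By Lemma~\ref{lem:special}, for every prime $p$ we have
\[
c_p(m,n)\le\left(1-\frac1{2\alpha}+o(1)\right)(1+\varepsilon)m.
\]
Letting $\varepsilon\to0$ and $\alpha\to\alpha_0$ proves both assertions.

\section{Proof of Theorem~\ref{thm:ones}}\label{sec:ones}

The equality $v_p(m,n)=z(m,n)$ follows quickly from Lemma~\ref{lem:scatter}. It can also be read off from the rank formula for mixed matrices \cite{Murota}. Neither argument gives a small field. For that purpose we scale Cauchy matrices so that their ones record the incidences of a projective plane.

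\subsection{Auxiliary lemmas}

In both lemmas, $q$ is a prime power and $n=q^2+q+1$.

\begin{lem}\label{lem:plane}
There is an $n\times n$ MDS matrix over $\Ff_{q^6}$ with $(q+1)n$ ones.
\end{lem}
\begin{proof}
Write $F=\Ff_{q^6}=\Ff_q(\theta)$ and $u=(1,\theta,\theta^2)$. Let $\cP\subset\Ff_q^3$ contain one nonzero vector from each one-dimensional subspace, so that $|\cP|=n$. We have $P\cdot u\ne0$ for all $P\in\cP$. For $P,L\in\cP$, the cross product $L\times u$ is nonzero and orthogonal to $u$, so it is not a multiple of $P$. Hence $(L\times u)\times P\ne0$.

Since $n^2+n+1\le(n+1)^2\le|F|$, the space $F^3$ is not a union of $n^2+n+1$ proper subspaces. Choose $v\in F^3$ such that
\[
v\cdot u\ne0,\qquad v\cdot P\ne0,\qquad v\cdot\bigl((L\times u)\times P\bigr)\ne0
\qquad\text{for all }P,L\in\cP.
\]
Consider the bilinear form
\[
B(P,L)=v\cdot\bigl((L\times u)\times P\bigr)=(v\cdot u)(P\cdot L)-(P\cdot u)(v\cdot L).
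\]
It has rank two, and it induces a perfect pairing between $F^3/\langle v\rangle$ and $F^3/\langle u\rangle$. Distinct $P,P'\in\cP$ have linearly independent images in both quotients. Indeed, $P\times P'$ is a nonzero vector over $\Ff_q$, so it is orthogonal to neither $u$ nor $v$. By Lemma~\ref{lem:cauchy}, the matrix $(1/B(P,L))$ is MDS. So is the scaled matrix
\[
A_{P,L}=-\frac{(P\cdot u)(v\cdot L)}{B(P,L)}.
\]
We have $A_{P,L}=1$ if and only if $P\cdot L=0$. This holds for $q+1$ entries in each row.
\end{proof}

In the next matrix the ones lie on the translates of a Singer difference set \cite{Singer}.

\begin{lem}\label{lem:singer}
If $q$ is odd, there is a circulant $n\times n$ MDS matrix over $\Ff_{q^3}$ with $(q+1)n$ ones.
\end{lem}
\begin{proof}
Let $H$ be the subgroup of order $n$ of $\Ff_{q^3}^*$. Since $q$ and $n$ are odd, we have $-1\notin H$. For $x,y\in H$, put
\[
A_{x,y}=-\frac{x^{q+1}y^{-q}}{x+y}=-\frac{t^{q+1}}{1+t},\qquad t=x/y.
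\]
This matrix is circulant, and it is MDS by Lemma~\ref{lem:cauchy}. The map $w\mapsto w^{q-1}$ is a bijection from $\Ff_{q^3}^*/\Ff_q^*$ to $H$. For $t=w^{q-1}$, the trace to $\Ff_q$ satisfies $\Tr(w)=w(1+t+t^{q+1})$. Thus $A_{x,y}=1$ if and only if $\Tr(w)=0$. The kernel of the trace has dimension two, so each row has $q+1$ ones.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ones}}

The ones of an MDS matrix contain no $2\times2$ subgrid, so $v_p(m,n)\le z(m,n)$. Conversely, take $z(m,n)$ cells containing no $2\times2$ subgrid. Write one symbol $s$ in these cells, and give each other cell its own symbol. By Lemma~\ref{lem:scatter}, a singular square subarray of minimum order would contain only $s$. It would then have order one, which is impossible. Apply Lemma~\ref{lem:special} and divide the resulting matrix by the value of $s$. This gives $v_p(m,n)\ge z(m,n)$.

Now let $n=q^2+q+1$. We recall Reiman's bound \cite{Reiman}. If a set of cells of the $n\times n$ grid contains no $2\times2$ subgrid and has $d_i$ cells in row $i$, then
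\[
\sum_i\binom{d_i}2\le\binom n2=n\binom{q+1}2.
\]
By convexity, $\sum_id_i\le(q+1)n$. Lemmas~\ref{lem:plane} and~\ref{lem:singer} attain this bound, which completes the proof.

\section{Conclusion}\label{sec:conclusion}

An $n\times n$ MDS matrix has at least $\floor{n/2}+1$ distinct entries, and this number is attained in every characteristic. For rectangular matrices, the larger of the two bounds that come from $2\times2$ minors is asymptotically the true value. Maximizing the number of ones is exactly the Zarankiewicz problem for $2\times2$ subgrids.

Two refinements are not settled here. In a fixed characteristic $p$ with $n/m\to\infty$, Theorem~\ref{thm:strip} determines $c_p(m,n)$ in general only up to a factor $p+o(1)$, because $q$ must be a power of $p$. Also, the arguments based on Lemma~\ref{lem:special} may need large fields. In particular, we do not know whether the value $\floor{n/2}+1$ can be attained in characteristic two over fields of size polynomial in $n$.

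\end{document}
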